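\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}

\title{Short proofs of the uniform geometric estimates\\ for sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short proofs of Gressman's uniform estimates for multilinear sublevel set functionals and oscillatory integrals under a lower bound on an iterated Jacobian determinant. The sublevel set estimate is obtained by sorting a tuple of points and integrating them out one at a time. No auxiliary parameter is needed, and the outcome is a stronger inequality. The oscillatory estimate is reduced, without integration by parts, to the integral of $e^{i\lambda t}$ over an interval.
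\end{abstract}

\section{Introduction}

Van der Corput's lemma and its sublevel set counterpart turn a lower bound on one derivative of a function into an estimate which is otherwise independent of that function. Carbery, Christ, and Wright \cite{ccw} and Phong, Stein, and Sturm \cite{pss} proved estimates of this kind in several variables for mixed partial derivatives, and Carbery \cite{carbery} did so for the Hessian determinant of a convex function. Gressman \cite{g} showed that, for real-analytic and Pfaffian functions, the derivative may be replaced by any expression formed by repeatedly taking Jacobian determinants. His inductive construction was developed further in \cite{g2}.

The aim of this paper is to simplify the proofs of the two main theorems of \cite{g}. Throughout, $\M$ is a compact, oriented, real-analytic $d$-manifold with boundary, $\omega$ is a nonnegative real-analytic $d$-form on $\M$, and $\pi_1,\ldots,\pi_m$ are real-analytic functions on $\M$. The $\omega$-measure of a set $A$ is written $|A|_\omega$. All sets and functions are Borel.

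\begin{definition}
The $d$-trees are generated by two rules.
\begin{enumerate}
\item Each $j\in\{1,\ldots,m\}$ is a tree of depth zero, called trivial. For this tree, $\partial^j\pi:=\pi_j$.
\item If $G_1,\ldots,G_d$ are trees of depth less than $K$, then $G=(G_1,\ldots,G_d)$ is a tree of depth at most $K$, with children $G_1,\ldots,G_d$. The function $\partial^G\pi$ is defined, wherever $\omega\neq0$, by
\[ d(\partial^{G_1}\pi)\wedge\cdots\wedge d(\partial^{G_d}\pi)=(\partial^G\pi)\,\omega. \]
\end{enumerate}
The number of times the second rule is used in building $G$ is denoted $\#G$, and the number of leaves of $G$ labeled $j$ is denoted $G^{(j)}$.
\end{definition}

The \emph{Pfaffian case} is the one in which $\M\subset\R^d$, $\omega=dx_1\wedge\cdots\wedge dx_d$, and the $\pi_j$ are Pfaffian on a connected open set $U\supset\M$ (see section \ref{sortsec}). As in \cite{g}, $U$ is understood to be a domain on which Khovanski\u{\i}'s finiteness theorem holds, such as $\R^d$, a box, or a ball. Section \ref{remsec} shows that this proviso cannot be dropped.

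Fix a nontrivial tree $G$ of depth at most $K$, and put $n:=\#G$. Factors with exponent zero are always omitted from products. The Lorentz norms are normalized by $\|f\|_{L^{p,1}}=\int_0^\infty|\{|f|>s\}|^{1/p}\,ds$, and for $p=\infty$ the norm is $\sup|f|$.

\begin{theorem}[Theorem 4 of \cite{g}]\label{main}
Let $1/p_j=G^{(j)}/n$. There is a finite $C$ such that, for every closed $D\subset\M$ and all $f_1,\ldots,f_m$,
\[ \int_D\prod_{j=1}^m|f_j\circ\pi_j|\ \omega\le C\Big(\inf_D|\partial^G\pi|\Big)^{-1/n}\prod_{j=1}^m\|f_j\|_{L^{p_j,1}}. \]
In the Pfaffian case, $C$ depends only on $d$, $K$, $m$, and the formats of the $\pi_j$.
\end{theorem}

\begin{theorem}[Theorem 5 of \cite{g}]\label{osc}
Let $D\subset\M$ be semi-analytic. There is a finite $C$ such that, for all real $\lambda$ and positive $\epsilon_1,\ldots,\epsilon_{m-1}$, the set $X:=\set{x\in D}{|\pi_j(x)|\le\epsilon_j \text{ for } j<m}$ satisfies
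\[ \left|\int_X e^{i\lambda\pi_m}\,\omega\right|\le C\Big(\inf_X|\partial^G\pi|\Big)^{-1/n}|\lambda|^{-G^{(m)}/n}\prod_{j=1}^{m-1}\epsilon_j^{G^{(j)}/n}. \]
In the Pfaffian case with $D$ semi-Pfaffian, $C$ depends only on $d$, $K$, $m$, and the formats of $D$ and the $\pi_j$.
\end{theorem}

Theorem \ref{main} will be deduced from the following inequality, which appears to be new.

\begin{theorem}\label{strong}
There is a finite $N$ such that, for all $E_1,\ldots,E_m\subset\R$, the set $E:=\set{x\in\M}{\pi_j(x)\in E_j\text{ for all }j}$ satisfies
\begin{equation}\label{key}
\int_0^\infty\left|\set{x\in E}{|\partial^G\pi(x)|>s}\right|_\omega^{\,n}\,ds\le n!\,2^{n-1}N^n\prod_{j=1}^m|E_j|^{G^{(j)}}.
\end{equation}
In the Pfaffian case, $N$ depends only on $d$, $K$, $m$, and the formats of the $\pi_j$.
\end{theorem}

For characteristic functions, theorem \ref{main} bounds $\partial^G\pi$ in $L^{1/n,\infty}(E)$. Theorem \ref{strong} bounds it in the smaller space $L^{1/n,1}(E)$.

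In \cite{g}, theorem \ref{main} is proved by successive refinement. One introduces a threshold for each tree, repeatedly discards the set where a Jacobian exceeds its threshold, and adjusts a parameter so that nothing is left. The proof given here has no thresholds and does not decompose $E$. It sorts $n$ points of $E$ and applies the area formula once at each point.

The original proof of theorem \ref{osc} applies Stokes' theorem to a specially constructed $(d-1)$-form. It needs smooth cutoffs, estimates for a boundary term and two families of error terms, a separate multiplicity condition on $\partial\M$, a limiting argument, and an induction. Here these are replaced by one partition and Fubini's theorem.

Several ingredients are borrowed. The combination of the area formula with the finiteness theorems of Gabrielov and Khovanski\u{\i} comes from \cite{g}. So do the thresholds of section \ref{oscsec}, which descend from the classical proof of van der Corput's lemma. Estimating a set through tuples of its points is familiar from Christ's work \cite{christ} and from the divided-difference proof of the one-dimensional sublevel set estimate \cite{ccw,rogers}. Using finiteness along the phase variable in place of integration by parts is the idea of the stationary set method of Basu, Guo, Zhang, and Zorin-Kranich \cite{bgzz}; see also Kosov \cite{kosov} for polynomial phases. The theorem of \cite{bgzz} concerns semialgebraic phases and relies on the structure theory of parametric integrals, which is not needed here.

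Section \ref{redsec} fixes notation and derives theorem \ref{main} from theorem \ref{strong}. Sections \ref{sortsec} and \ref{oscsec} prove theorems \ref{strong} and \ref{osc}.

\section{Reduction to theorem \ref{strong}}\label{redsec}

List the nontrivial subtrees of $G$, one for each vertex that is not a leaf, as $H_1,\ldots,H_n=G$, placing each after its children. Note that $n\le1+d+\cdots+d^{K-1}$. Put $u_l:=\partial^{H_l}\pi$, and let $\Phi_l$ be the map into $\R^d$ whose components are the functions attached to the $d$ children of $H_l$. Only three facts about trees will be used.
\begin{itemize}
\item[(a)] The Jacobian of $\Phi_l$ with respect to $\omega$ is $u_l$.
\item[(b)] Each $H_k$ with $k<n$ is a child of exactly one $H_l$, and $l>k$.
\item[(c)] The leaf $j$ occurs $G^{(j)}$ times in all among the children of $H_1,\ldots,H_n$.
\end{itemize}
Below, $\prod_{j\prec H_l}$ denotes a product over the children of $H_l$ which are leaves, and $\prod_{H_k\prec H_l}$ a product over its other children.

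For example, if $d=2$, $\pi=(x,y,F)$, and $G=((3,2),(1,3))$, then
\[ \Phi_1=(F,y),\qquad\Phi_2=(x,F),\qquad\Phi_3=(u_1,u_2)=(F_x,F_y), \]
and $u_3$ is the Hessian determinant of $F$. More generally, the choice $\pi=(x_1,\ldots,x_d,F)$ gives the Euclidean theorems 1--3 of \cite{g}, as explained in section 2 of that paper.

To derive theorem \ref{main}, let $\kappa:=\inf_D|\partial^G\pi|$, which may be assumed positive. The left side of \eqref{key} is at least $\kappa|E\cap D|_\omega^n$, so
\[ \int_D\prod_{j=1}^m\chi_{E_j}\circ\pi_j\ \omega\le2nN\kappa^{-1/n}\prod_{j=1}^m|E_j|^{1/p_j}. \]
If $G^{(j)}=0$, bound $|f_j|$ by its supremum and take $E_j=\R$. For every other $j$, take $E_j=\{|f_j|>s_j\}$ and integrate over $s_j\in(0,\infty)$. This is theorem \ref{main} with $C=2nN$.

\section{Proof of theorem \ref{strong}}\label{sortsec}

The topological input is the standard one, and is recalled first.

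\begin{definition}
Analytic functions $h_1,\ldots,h_r$ on $U$ form a Pfaffian chain if each first partial derivative of $h_i$ is a polynomial in $x,h_1,\ldots,h_i$. A Pfaffian function is a polynomial in $x,h_1,\ldots,h_r$. Its format consists of $d$, $r$, and the degrees of these polynomials. A semi-Pfaffian set is a subset of $U$ described by finitely many sign conditions on Pfaffian functions. Its format consists of the number and the formats of those functions.
\end{definition}

\begin{theorem}[Gabrielov \cite{gab}; see {\cite[\S3]{bm}}]\label{gabthm}
If $A\subset\R^d\times\R^q$ is bounded and semi-analytic, then the number of connected components of $\set{x}{(x,c)\in A}$ is bounded independently of $c\in\R^q$.
\end{theorem}

\begin{theorem}[Khovanski\u{\i} \cite{kh}; see {\cite[\S3]{gv}}]\label{khthm}
The number of connected components of a semi-Pfaffian set is bounded in terms of its format.
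\end{theorem}

In the Pfaffian case, let $\Omega:=U$. Otherwise, let $\Omega$ be the set of interior points of $\M$ at which $\omega\ne0$. In both cases $\M\setminus\Omega$ has $\omega$-measure zero, so $E$ and $X$ will be replaced by their intersections with $\Omega$.

\begin{lemma}\label{fin}
Let $Z$ be either $\Omega$ or the set $D$ of theorem \ref{osc}. There is an $N$ such that
\[ \set{x\in Z\cap\Omega}{\pi_j(x)\in I_j\text{ for all }j,\ \ u_k(x)\in J_k\text{ for all }k} \]
has at most $N$ connected components whenever each $I_j$ and $J_k$ is a union of at most two intervals (points are allowed). In the Pfaffian case, $N$ depends only on $d$, $K$, $m$, and the formats of $Z$ and the $\pi_j$.
\end{lemma}

\begin{proof}
Sums, products, and derivatives of Pfaffian functions are Pfaffian with controlled format, so the Pfaffian case is theorem \ref{khthm}. In general, cover $\M$ by finitely many small coordinate balls and half-balls. In each of them, every $\pi_j$ and $u_k$ is a quotient $P/Q$ of functions analytic near the closure, where $Q$ is a power of the density of $\omega$. Comparing $P/Q$ with a number $c$ is a sign condition on $bP-aQ$, where $(a,b)$ is the unit vector in the direction $(c,1)$. The parameters are now bounded, and theorem \ref{gabthm} applies.
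\end{proof}

The analytic input is the area formula \cite[3.2.5]{fed}. By (a), it reads
\begin{equation}\label{area}
\int_A(\phi\circ\Phi_l)\,|u_l|\,\omega=\int_{\R^d}\phi(y)\ \#\set{x\in A}{\Phi_l(x)=y,\ u_l(x)\ne0}\,dy
\end{equation}
for $A\subset\Omega$, whenever $\phi\ge0$ or the left side converges absolutely. The set $\{\Phi_l=y,\ u_l\neq0\}$ is discrete by the inverse function theorem, so by lemma \ref{fin} it has at most $N$ points. Hence
\begin{equation}\label{box}
\int_A|u_l|\,\omega\le N|B|\qquad\text{whenever }\Phi_l(A)\subset B.
\end{equation}

\begin{proof}[Proof of theorem \ref{strong}]
Call $(x_1,\ldots,x_n)\in E^n$ \emph{sorted} if
\[ |u_k(x_l)|\le|u_k(x_k)|\qquad\text{whenever }k<l. \]
Any $n$ points can be sorted: put first a point with the largest $|u_1|$, then one of the remaining points with the largest $|u_2|$, and so on. Thus the $n!$ permuted copies of the set $S$ of sorted tuples cover $E^n$. The left side of \eqref{key} is the integral over $E^n$ of the symmetric function $\min_k|u_n(x_k)|$. It is therefore at most
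\begin{equation}\label{sorted}
n!\int_S|u_n(x_n)|\ \omega(x_1)\cdots\omega(x_n).
\end{equation}

In a sorted tuple with $x_1,\ldots,x_{l-1}$ fixed, $x_l$ lies in
\[ A_l:=\set{x\in E}{|u_k(x)|\le|u_k(x_k)|\text{ for all }k<l}. \]
On $A_l$, a component $\pi_j$ of $\Phi_l$ takes values in $E_j$, and a component $u_k$ takes values in an interval of length $2|u_k(x_k)|$. So \eqref{box} gives
\begin{equation}\label{step}
\int_{A_l}|u_l(x_l)|\,\omega(x_l)\le N\prod_{j\prec H_l}|E_j|\prod_{H_k\prec H_l}2|u_k(x_k)|.
\end{equation}
Write the integral in \eqref{sorted} as $\int_{A_1}\cdots\int_{A_n}$ and apply \eqref{step} for $l=n,n-1,\ldots,1$. When the turn of $x_l$ comes, the integrand depends on $x_l$ through exactly one factor $|u_l(x_l)|$. For $l=n$ this factor is present from the start, and for $l<n$ it was produced by the parent of $H_l$, by (b). After the last step, (b) and (c) leave $N^n2^{n-1}\prod_j|E_j|^{G^{(j)}}$.
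\end{proof}

\section{Proof of theorem \ref{osc}}\label{oscsec}

Let $N$ satisfy lemma \ref{fin} for both $Z=\Omega$ and $Z=D$. One may assume that $X$ is nonempty and that $\kappa:=\inf_X|u_n|>0$. One may also assume $\lambda\ne0$, since for $\lambda=0$ the estimate is vacuous if $G^{(m)}>0$ and follows from theorem \ref{strong} if $G^{(m)}=0$. Put
\[ \epsilon_m:=\frac1{|\lambda|},\qquad\delta:=\Big(\kappa^{-1}\prod_{j=1}^m\epsilon_j^{G^{(j)}}\Big)^{1/n},\qquad a_l:=\delta^{-\#H_l}\prod_{j=1}^m\epsilon_j^{H_l^{(j)}}. \]
Then $a_n=\kappa$ and
\begin{equation}\label{rec}
\prod_{j\prec H_l}\epsilon_j\prod_{H_k\prec H_l}a_k=\delta a_l.
\end{equation}
Since $|u_n|\ge a_n$ on $X$, the sets
\[ X_l:=\set{x\in X}{|u_l(x)|\ge a_l,\ \ |u_k(x)|<a_k\text{ for all }k<l},\qquad l=1,\ldots,n, \]
partition $X$. The theorem, with $C=2^dnN$, therefore follows from
\begin{equation}\label{piece}
\left|\int_{X_l}e^{i\lambda\pi_m}\,\omega\right|\le2^dN\delta.
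\end{equation}

If the leaf $m$ is not a child of $H_l$, then by \eqref{rec} the image $\Phi_l(X_l)$ lies in a box of volume $2^d\delta a_l$. By \eqref{box}, $a_l|X_l|_\omega\le2^dN\delta a_l$, which gives \eqref{piece}. If $m$ occurs at least twice as a child, then $u_l\equiv0$ and $X_l$ is empty.

In the remaining case, reorder the components so that $\Phi_l=(\Psi,\pi_m)$. By \eqref{rec}, $\Psi(X_l)$ lies in a box $B\subset\R^{d-1}$ of volume $2^{d-1}\delta a_l|\lambda|$. (For $d=1$, $B$ is a point of mass one.) On $X_l$ one has
\[ 1=\int_0^{1/a_l}|u_l|\,\chi_{\{|u_l|<1/s\}}\,ds. \]
Insert this identity, and use Fubini's theorem and \eqref{area}:
\begin{equation}\label{slice}
\int_{X_l}e^{i\lambda\pi_m}\,\omega=\int_0^{1/a_l}\!\int_B\int_\R e^{i\lambda t}\ \#\set{x\in\Gamma_{s,y}}{\pi_m(x)=t}\,dt\,dy\,ds,
\end{equation}
where $\Gamma_{s,y}:=\set{x\in X_l}{\Psi(x)=y,\ |u_l(x)|<1/s}$.

By lemma \ref{fin}, $\Gamma_{s,y}$ has at most $N$ components. It lies in the curve
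\[ \gamma:=\set{x\in\Omega}{\Psi(x)=y,\ u_l(x)\ne0}, \]
along which $\pi_m$ has no critical point, by (a). A function without critical points on a connected one-dimensional manifold is injective. So $\pi_m$ maps each component of $\Gamma_{s,y}$ bijectively onto an interval, which is bounded because $\M$ is compact. The counting function in \eqref{slice} is thus a sum of at most $N$ characteristic functions of bounded intervals, and the integral in $t$ has modulus at most $2N/|\lambda|$. The modulus of \eqref{slice} is then at most
\[ \frac1{a_l}\cdot2^{d-1}\delta a_l|\lambda|\cdot\frac{2N}{|\lambda|}=2^dN\delta. \]
This proves \eqref{piece}, and with it theorem \ref{osc}. \qed

\section{Final remarks}\label{remsec}

\begin{enumerate}
\item The proof of theorem \ref{strong} uses analyticity only to obtain \eqref{box}. It applies to any smooth data for which $\Phi_l=y$ has at most $N_l$ nondegenerate solutions for every $y$, and it gives \eqref{key} with $N_1\cdots N_n$ in place of $N^n$. In this form the inequality can be an equality. For $d=m=1$, $\pi_1=x^2/2$, $G=((1))$, and $E_1=[0,\epsilon]$, one has $N_1=2$ and $N_2=1$, and both sides equal $8\epsilon$.

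\item The Pfaffian statements cannot hold on every connected open set if the format ignores that set. On the spiral
\[ U=\set{(x,y)=(r\cos\theta,r\sin\theta)}{r>1,\ |\theta-r|<1}, \]
the functions $1/r,\theta$ form a Pfaffian chain, so $\pi_1=\theta-r$ and $\pi_2=y$ are Pfaffian. The set where $r\ge10$, $|\pi_1|\le\frac12$, and $|\pi_2|\le1$ has infinite area, although $|\partial^{(1,2)}\pi|=|x/r+y/r^2|\ge\frac12$ there. Its large compact subsets violate any uniform bound.

\item Khovanski\u{\i}'s theorem is quoted in \cite{g} as a bound, in terms of formats, for the number of nondegenerate solutions in $U$ of a Pfaffian system. The proofs above work on every $U$ for which that form holds. For \eqref{box} this is immediate, so only the components of $\Gamma_{s,y}$ need to be counted.

The set $\Gamma_{s,y}$ has compact closure in $\gamma$ and is cut out of $\gamma$ by sign conditions on boundedly many Pfaffian functions $h$. Orient $\gamma$ by $\pi_m$. The components have distinct left endpoints, and by analyticity each such endpoint is an isolated zero of some $h|_\gamma$. Near an isolated zero, $h|_\gamma$ takes all sufficiently small values of at least one sign, and does so with nonzero derivative. Hence the number of isolated zeros of $h|_\gamma$ is at most twice the bound for the nondegenerate solutions of $\Psi=y$, $h=c$.
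\end{enumerate}

\end{document}
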